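\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title[Prescribed Weingarten curvature]{A short proof of the existence of
starshaped hypersurfaces with prescribed Weingarten curvature in warped products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weingarten curvature, $\sigma_k$, $C^2$ estimates, warped products}
\subjclass[2020]{Primary 53C42, Secondary 35J60}

\begin{abstract}
We give a short proof of the existence theorem of Chen, Li and Wang for the
equation $\sigma_k(\kappa)=\psi(X,\nu)$, with $k=2$ or $k=n-1$, in a warped
product $I\times_hM$. For $k=n-1$ the third order terms are controlled on the
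whole G{\aa}rding cone, without any division into cases, by a factorization of
$\sigma_{n-1}$ and one Cauchy--Schwarz inequality. The curvature estimate for
convex solutions follows in a similar way. We also correct the uniqueness
assertion in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

A hypersurface $\Sigma^n\subset\bar M^{n+1}$ with unit normal $\nu$ and
principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$ has prescribed
Weingarten curvature $\psi>0$ if
\begin{equation}\label{eq}
\sigma_k(\kappa(X))=\psi(X,\nu(X)),\qquad X\in\Sigma .
\end{equation}
Here $\sigma_k$ denotes the elementary symmetric polynomial of degree $k$. We
call $\Sigma$ \emph{admissible} if $\kappa$ lies everywhere in the cone
$\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$.

For $\psi$ independent of $\nu$, starshaped solutions were found by
Caffarelli--Nirenberg--Spruck \cite{CNS4} in Euclidean space and by
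Andrade--Barbosa--de Lira \cite{ABL} in warped products. Dependence on $\nu$
makes the curvature estimate much harder. Guan--Ren--Wang \cite{GRW} proved it
for $k=2$ and for convex solutions, and these two cases were simplified by
Spruck--Xiao \cite{SX} and Chu \cite{Chu} respectively. Ren--Wang \cite{RW}
proved it for $k=n-1$. Chen--Li--Wang \cite{CLW} carried these results over to
warped products, quoting the decisive algebraic inequalities from
\cite{GRW,RW}. See \cite{Wang,CTX} for later work in that setting.

The simplest earlier proof for $k=n-1$ that we know is due to Lu--Tsai
\cite{LT}. They prove a concavity inequality by a determinant computation when
the smallest curvature is very negative, and otherwise invoke Lu's estimate
\cite{Lu} for semiconvex hypersurfaces. Recently Yan \cite{Yan} and Yang
\cite{Yang} obtained the Euclidean estimate in the wider ranges $2k\ge n$ and
$2k>n$. They also divide the cone into two regions, and in one of them use
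G{\aa}rding roots or an auxiliary hyperbolic polynomial.

Let $(M^n,g')$, $n\ge2$, be a closed Riemannian manifold, and let $h$ be a
smooth function on an open interval $I$ with $h>0$ and $h'>0$. We equip
$\bar M=I\times_hM$ with the metric $dt^2+h^2(t)g'$ and look for $\Sigma$ among
the graphs $\{(z(u),u):u\in M\}$, with inward normal $\nu$. Fix $t_-<t_+$ in
$I$ and put $\bar M_-^+=[t_-,t_+]\times M$. The function $\psi$ is defined on
the unit tangent bundle of $\bar M$, and $\partial_t\psi$ is taken with $\nu$
parallel along the $t$-lines. Our purpose is to prove the main theorem of
\cite{CLW}, in the following form.

\begin{thm}\label{main}
Let $k=2$ or $k=n-1$, and let $\psi$ be a smooth positive function such that
\begin{enumerate}
\item[(a)] $\psi>\binom nk(h'/h)^k$ for $t\le t_-$,
\item[(b)] $\psi<\binom nk(h'/h)^k$ for $t\ge t_+$,
\item[(c)] $\partial_t(h^k\psi)\le0$ for $t_-<t<t_+$.
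\end{enumerate}
Then \eqref{eq} has a smooth admissible solution $z:M\to(t_-,t_+)$. It is the
only admissible solution if, in addition, $h''\ge0$ on $[t_-,t_+]$ and the
inequality in {\rm(c)} is strict.
\end{thm}

\begin{rem}
In \cite[Theorem 1.1]{CLW} (we refer to the arXiv text of May 2017),
uniqueness is asserted under (a)--(c) alone. That assertion is false. Let
$\psi=\binom nk\varphi(t)(h'/h)^k$, where $\varphi>0$ is nonincreasing,
$\varphi(t_-)>1>\varphi(t_+)$, and $\varphi=1$ on some interval. Every slice
$\{t\}\times M$ with $t$ in that interval is a solution. Conditions (a)--(c)
hold for $h=t$. They also hold for $h=\sin t$ on $(0,\pi/2)$, and there (c) is
strict. So neither additional hypothesis can be dropped. The existence
statement is that of \cite{CLW}, unchanged.
\end{rem}

The main step is the following estimate, which does not require (a)--(c). Its
convex case is \cite[Theorem 1.2]{CLW}.

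\begin{thm}\label{curv}
Let $\Sigma\subset\bar M_-^+$ be an admissible $C^4$ graph satisfying
\eqref{eq}, where $\psi$ is positive and $C^2$ near the unit normals of
$\Sigma$. Suppose that $k=2$, or that $k=n-1\ge2$, or that $\Sigma$ is convex.
Then $|\kappa|\le C$, where $C$ depends only on $n$, $k$, $\bar M_-^+$,
$\|z\|_{C^1}$, $\inf\psi$ and $\|\psi\|_{C^2}$.
\end{thm}

The new ingredient is Lemma \ref{key}. If $\kappa_1\ge\dots\ge\kappa_n$, then
\[
\sigma_{n-1}(\kappa)=\sigma_{n-3}(\kappa_2,\dots,\kappa_{n-1})\,
(\kappa_1+\kappa_n)\Big(r+\frac{\kappa_1\kappa_n}{\kappa_1+\kappa_n}\Big),
\qquad \frac1r=\sum_{i=2}^{n-1}\frac1{\kappa_i}.
\]
After taking logarithms, the intermediate curvatures enter only through concave
functions, whose second derivatives can be discarded. What remains is a
quadratic form in two variables. The resulting inequality is a variant of
\cite[Lemma 3.1]{LT}, with $\kappa_1$ increased by a bounded amount in the
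denominators. In exchange it holds on all of $\Gamma_{n-1}$, so no semiconvex
estimate is needed, and all third order terms drop out of the differential
inequality for $\log(\kappa_1+A)$ with a suitable constant $A$. The other steps
follow known lines and are credited where they occur. We quote only classical
facts about $\sigma_k$ and hypersurfaces, elliptic regularity, and degree
theory.

Section 2 collects the formulae used throughout, and Section 3 bounds the
height and the gradient. Sections 4, 5 and 6 prove the three cases of Theorem
\ref{curv}. Theorem \ref{main} is proved in Section 7, and does not depend on
Section 6.

\section{Preliminaries}

\subsection{Elementary symmetric functions}
We order $\kappa_1\ge\dots\ge\kappa_n$, and write $(\kappa|i)$, $(\kappa|ij)$
for $\kappa$ with the indicated entries deleted. On $\Gamma_k$ let
$f=\log\sigma_k$, with partial derivatives $f_i$, $f_{ij}$, and put
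\[
\cT=\sum_if_i,\qquad \cA=\sum_if_i\kappa_i^2 .
\]
The following facts are classical, see \cite{CNS3} and \cite[Section 2]{HS}.
The cone $\Gamma_k$ is convex, $f$ is concave, $f_i>0$,
$\sum f_i\kappa_i=k$, and $(\kappa|i)\in\Gamma_{k-1}$. Moreover
\begin{equation}\label{diff}
f_i-f_j=(\kappa_j-\kappa_i)\,\sigma_{k-2}(\kappa|ij)/\sigma_k ,
\end{equation}
so $f_1\le\dots\le f_n$. (Here $\sigma_0=1$ and $\sigma_{-1}=0$.) The
Newton--Maclaurin inequalities give
\begin{equation}\label{NM}
\cT=(n-k+1)\frac{\sigma_{k-1}}{\sigma_k}\ge c(n,k)\,\sigma_k^{-1/k},\qquad
\cA=\sigma_1-(k+1)\frac{\sigma_{k+1}}{\sigma_k}\ge\frac kn\sigma_1 .
\end{equation}
If $k\ge2$, then $|\kappa|\le\sigma_1\le n\kappa_1$, and hence
$\cA\ge\kappa_1/n$.

\subsection{Graphs in the warped product}
Let $\nabla'$, $\bar\nabla$, $\nabla$ be the connections of $M$, $\bar M$,
$\Sigma$. Put $v=\int_{t_-}^zdt/h$ and $W=(1+|\nabla'v|^2)^{1/2}$. Then
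$\nu=(h^{-1}\nabla'v-\partial_t)/W$, and the metric and second fundamental
form of $\Sigma$ are
\begin{equation}\label{graph}
g=h^2\tilde g,\qquad a=\frac hW\big(h'\tilde g-\nabla'^2v\big),
\qquad\text{where }\tilde g=g'+dv\otimes dv .
\end{equation}

From now on $\Sigma$ is an admissible solution of \eqref{eq}. When
$\Sigma\subset\bar M_-^+$, the constants $C$ and $O(\cdot)$ depend only on $n$,
$k$, $\bar M_-^+$, $\inf\psi$ and $\|\psi\|_{C^2}$. In Sections 4--6 they may
also depend on $\|z\|_{C^1}$. By \eqref{NM}, $\cT\ge1/C$.

We compute at a point of $\Sigma$ in an orthonormal frame $E_i$ with
$a_{ij}=\kappa_i\delta_{ij}$ there. Further indices denote covariant
derivatives. The Codazzi equation is
\begin{equation}\label{cod}
a_{ijl}-a_{ilj}=\langle\bar R(E_l,E_j)E_i,\nu\rangle=O(1),
\end{equation}
and the covariant derivative of this tensor is $O(1+|\kappa|)$. The Ricci
identity and the Gauss equation give
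$a_{1i1i}-a_{1ii1}=(\kappa_1-\kappa_i)(\kappa_1\kappa_i+O(1))$. Therefore
\begin{equation}\label{comm}
a_{11ii}=a_{ii11}+\kappa_1^2\kappa_i-\kappa_1\kappa_i^2+O(1+|\kappa|).
\end{equation}

Let $D$ denote differentiation in $X$ with $\nu$ parallel, and let
$Z\in\nu^\perp=T\Sigma$ be the gradient of $\log\psi$ in the variable $\nu$.
We differentiate $\log\sigma_k=\log\psi$ once and twice, using
$\bar\nabla_{E_l}\nu=-\sum_ja_{lj}E_j$ and \eqref{cod}:
\begin{align}
\sum_if_ia_{iil}+\sum_jZ_ja_{jl}&=D_{E_l}\log\psi,\label{d1}\\
\sum_if_ia_{ii11}+\sum_jZ_ja_{11j}&=-\sum_{i,j}f_{ij}a_{ii1}a_{jj1}
+\sum_{i\ne j}\frac{\sigma_{k-2}(\kappa|ij)}{\sigma_k}a_{ij1}^2
+O(1+|\kappa|^2).\label{d2}
\end{align}
Accordingly we work with the elliptic operator
\[
\cL\phi=\sum_if_i\phi_{ii}+\sum_jZ_j\phi_j .
\]

\subsection{The functions $\Phi$ and $\tau$}
Let $V=h\partial_t$, so that $\bar\nabla_YV=h'Y$ for every $Y$. Put
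$\Phi=\int_{t_-}^th\,dt$ and $\tau=-\langle V,\nu\rangle=h/W$. On $\Sigma$ we
have
\begin{equation}\label{first}
\nabla\Phi=V+\tau\nu,\qquad |\nabla\Phi|^2=h^2-\tau^2,\qquad
\tau_i=\sum_la_{il}\Phi_l,\qquad \Phi_{ij}=h'\delta_{ij}-\tau a_{ij}.
\end{equation}

\begin{lem}\label{Ltau}
$\cL\Phi=h'\cT+O(1)$ and
$\cL\tau=h\,\partial_t\log(h^k\psi)-\tau\cA+O(\tau\cT)$.
\end{lem}

\begin{proof}
The first formula is immediate from \eqref{first}. Since
$\bar R(Y,Y')V=Y(h')Y'-Y'(h')Y$, we have
\[
\langle\bar R(E_i,V)E_i,\nu\rangle=\langle\bar R(\nu,E_i)V,E_i\rangle
=\nu(h')=-\tau h''/h .
\]
Thus $\langle\bar R(E_i,\nabla\Phi)E_i,\nu\rangle=O(\tau)$, and \eqref{cod} and
\eqref{first} give
\[
\tau_{ii}=\sum_la_{iil}\Phi_l+h'\kappa_i-\tau\kappa_i^2+O(\tau).
\]
By \eqref{d1}, $\cL\tau=D_{V+\tau\nu}\log\psi+kh'-\tau\cA+O(\tau\cT)$. This is
the second formula.
\end{proof}

\subsection{The largest principal curvature}
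For $\xi\in\mathbb R^n$ define the nonnegative quadratic form
\[
Q(\xi)=-\sum_{i,j}f_{ij}\xi_i\xi_j
+2\sum_{i>1}\frac{f_i\,\xi_i^2}{\kappa_1-\kappa_i+2}.
\]
The next lemma is the usual second variation of $\kappa_1$, as in
\cite{Chu,LT}. The $2$ added to the denominators takes care of both multiple
eigenvalues and the error in \eqref{cod}.

\begin{lem}\label{top}
Let $k\ge2$ and $\kappa_1(X_0)\ge1$. Near $X_0$ there is a $C^2$ function
$w\le\kappa_1$ with $w(X_0)=\kappa_1(X_0)$ such that, at $X_0$,
\begin{equation}\label{Lw}
\cL w\ge Q(\xi)+2\sum_{i>1}\frac{f_iw_i^2}{\kappa_1-\kappa_i+2}
-\kappa_1\big(\cA+C\kappa_1+C\cT\big),
\end{equation}
where $\xi_i=a_{ii1}$, and $\xi_1=w_1$.
\end{lem}

\begin{proof}
Extend the frame by parallel transport along the geodesics from $X_0$, and let
$x_i$ be the corresponding normal coordinates. For $p>1$ set
$d_p=\kappa_1-\kappa_p+1$ and $c_{pi}=a_{1pi}/d_p$, evaluated at $X_0$. Define
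\[
w=\frac{a(Y,Y)}{|Y|^2},\qquad Y=E_1+\sum_{p>1}\sum_ic_{pi}x_iE_p .
\]
Then $w\le\kappa_1$. At $X_0$ we have $w=\kappa_1$, $w_i=a_{11i}$ and
\[
w_{ii}=a_{11ii}+\sum_{p>1}\big(4c_{pi}a_{1pi}-2(\kappa_1-\kappa_p)c_{pi}^2\big)
\ge a_{11ii}+2\sum_{p>1}\frac{a_{1pi}^2}{d_p}.
\]
Multiply by $f_i$ and sum, keeping only the squares with $i=1$ or $i=p$. Then
apply \eqref{comm} and \eqref{d2}. In the last sum of \eqref{d2} keep only the
pairs $(1,p)$ and $(p,1)$, whose coefficient is at least $(f_p-f_1)/d_p$ by
\eqref{diff}. The result is
\[
\cL w\ge-\sum_{i,j}f_{ij}\xi_i\xi_j
+2\sum_{p>1}\frac{f_p}{d_p}\big(a_{1pp}^2+a_{1p1}^2\big)
-\kappa_1\big(\cA+C\kappa_1+C\cT\big).
\]
By \eqref{cod}, $a_{1pp}=\xi_p+O(1)$ and $a_{1p1}=w_p+O(1)$. The inequality
$(s+e)^2/d\ge s^2/(d+1)-e^2$, valid for $d>0$, now gives \eqref{Lw}.
\end{proof}

\section{Height and gradient estimates}

By \eqref{graph}, all $\kappa_i\ge h'/h$ at a maximum point of $z$, and all
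$\kappa_i\le h'/h$ at a minimum point. Since $\sigma_k$ is increasing in each
variable on $\Gamma_k$,
\begin{equation}\label{height}
\psi\ge\tbinom nk(h'/h)^k\ \text{ at a maximum of }z,\qquad
\psi\le\tbinom nk(h'/h)^k\ \text{ at a minimum of }z .
\end{equation}
The gradient is estimated through the support function, as in
\cite{CNS4,SX,CLW}.

\begin{lem}\label{C1}
Let $1\le k\le n$ and assume {\rm(a)--(c)}. Then $t_-<z<t_+$ and
$|\nabla'z|\le C$.
\end{lem}

\begin{proof}
The height bound follows from \eqref{height}, (a) and (b). Let $\alpha\ge1$ and
consider a minimum point of $\log\tau+\alpha\Phi$. There
$\tau_i/\tau=-\alpha\Phi_i$, that is, $(\kappa_i+\alpha\tau)\Phi_i=0$. If
$\Phi_i\ne0$, then $\kappa_i<0$, and so
\[
\sigma_{k-1}(\kappa|i)=\sigma_{k-1}-\kappa_i\sigma_{k-2}(\kappa|i)\ge\sigma_{k-1},
\qquad\text{whence}\quad f_i\ge\cT/n .
\]
Lemma \ref{Ltau} and (c) therefore give
\[
0\le\cL(\log\tau+\alpha\Phi)\le C\alpha\cT-\alpha^2\sum_if_i\Phi_i^2
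\le\alpha\cT\Big(C-\frac\alpha n|\nabla\Phi|^2\Big).
\]
Fix $\alpha$ so large that this forces $|\nabla\Phi|^2\le h(t_-)^2/2$. By
\eqref{first}, $\tau^2\ge h(t_-)^2/2$ at the minimum point. As $\Phi$ is
bounded, $\tau=h/W$ has a positive lower bound on all of $\Sigma$.
\end{proof}

\section{Curvature estimates for $\sigma_2$}

In this case $Q\ge0$ is enough. The test function is the one used in
\cite{SX,CLW}, and the device of shifting $\tau$ appears in \cite{SUW}.

\begin{proof}[Proof of Theorem \ref{curv} for $k=2$]
Let $2\delta=\min\tau$ and $\beta\ge1$, and let $X_0$ be a maximum point of
\[
\log\kappa_1-\log(\tau-\delta)+\beta\Phi .
\]
It suffices to bound $\kappa_1(X_0)$, so assume $\kappa_1(X_0)\ge4$. The point
$X_0$ remains a local maximum when $\kappa_1$ is replaced by the function $w$
of Lemma \ref{top}.

Let $J=\{i:|\kappa_i|\ge\kappa_1/2\}$, which contains $1$. For $i\notin J$ we
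have $\kappa_1-\kappa_i+2\le2\kappa_1$. Also
$\cT=(n-1)\sigma_1/\psi\ge\kappa_1/C$. Hence \eqref{Lw} gives
\[
\cL\log w\ge-\sum_{i\in J}f_i\frac{w_i^2}{\kappa_1^2}-\cA-C\cT .
\]
At $X_0$ we have $w_i/\kappa_1=\tau_i/(\tau-\delta)-\beta\Phi_i$ and
$\tau_i=\kappa_i\Phi_i$. So for $i\in J$,
\[
\frac{w_i^2}{\kappa_1^2}-\frac{\tau_i^2}{(\tau-\delta)^2}
\le C\big(\beta|\kappa_i|+\beta^2\big)\le\frac{C\beta^2}{\kappa_1}\kappa_i^2 .
\]
Together with Lemma \ref{Ltau}, this yields
\[
0\ge\cL\big(\log w-\log(\tau-\delta)+\beta\Phi\big)
\ge\Big(\frac{\delta}{\tau-\delta}-\frac{C\beta^2}{\kappa_1}\Big)\cA
+(\beta h'-C)\cT-C\beta ,
\]
with $C$ independent of $\beta$. Fix $\beta$ with $\beta\min h'\ge C+1$. Then
either the coefficient of $\cA$ is negative or $\cT\le C\beta$. Each
alternative bounds $\kappa_1(X_0)$.
\end{proof}

\section{Curvature estimates for $(n-1)$-convex hypersurfaces}

Let $k=n-1\ge2$. Deleting $n-2$ entries from $\kappa\in\Gamma_{n-1}$ leaves a
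point of $\Gamma_1$. Thus $\kappa_i+\kappa_j>0$ for $i\ne j$, and in particular
$\kappa_{n-1}>0$ and $\kappa_n>-\kappa_1$.

\begin{lem}\label{key}
For all $\kappa\in\Gamma_{n-1}$ and $\xi\in\mathbb R^n$,
\[
f_1\xi_1^2\le\Big(\kappa_1+1+\frac1{2f_n}\Big)Q(\xi).
\]
\end{lem}

\begin{proof}
The vector $\mu=(\kappa_2,\dots,\kappa_{n-1})$ has positive entries. Put
$r=(\sum_i\mu_i^{-1})^{-1}$ and $S=\kappa_1\kappa_n+r(\kappa_1+\kappa_n)$.
Then
\[
\sigma_{n-1}(\kappa)=\kappa_1\kappa_n\sigma_{n-3}(\mu)
+(\kappa_1+\kappa_n)\sigma_{n-2}(\mu)=\sigma_{n-3}(\mu)\,S .
\]
Hence $S>0$, $f_1=(\kappa_n+r)/S$, $f_n=(\kappa_1+r)/S$, and
\[
f=\log\sigma_{n-3}(\mu)+\log(\kappa_1+\kappa_n)
+\log\Big(r+\frac{\kappa_1\kappa_n}{\kappa_1+\kappa_n}\Big).
\]
We differentiate this twice in the direction $\xi$, writing
\[
x=\frac{\xi_1+\xi_n}{\kappa_1+\kappa_n},\qquad
y=\frac{\kappa_n\xi_1-\kappa_1\xi_n}{\kappa_1+\kappa_n}.
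\]
The functions $\log\sigma_{n-3}(\mu)$ and $r$ are concave, and the second
derivative of $\kappa_1\kappa_n/(\kappa_1+\kappa_n)$ is
$-2y^2/(\kappa_1+\kappa_n)$. Using $(\log\phi)''\le\phi''/\phi$ in the last
term of $f$, we get $-\sum f_{ij}\xi_i\xi_j\ge x^2+2y^2/S$. In the second sum
of $Q$ we keep only $i=n$, so that
\[
S\,Q(\xi)\ge Sx^2+2y^2+\frac{2(\kappa_1+r)}{\kappa_1-\kappa_n+2}\,\xi_n^2 .
\]
Now $(\kappa_n+r)\xi_1=Sx+\kappa_ny-r\xi_n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
(\kappa_n+r)^2\xi_1^2\le\frac{S\,Q(\xi)}2
\Big[2S+\kappa_n^2+\frac{r^2(\kappa_1-\kappa_n+2)}{\kappa_1+r}\Big].
\end{equation}
Since $S+\kappa_n^2=(\kappa_1+\kappa_n)(\kappa_n+r)$ and
$r^2=(\kappa_1+r)(\kappa_n+r)-S$, the bracket equals
\[
(\kappa_n+r)(2\kappa_1+2)+\frac{S(\kappa_n+r-2)}{\kappa_1+r}
\le(\kappa_n+r)\Big(2\kappa_1+2+\frac1{f_n}\Big).
\]
Dividing \eqref{CS} by $S(\kappa_n+r)>0$ proves the lemma.
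\end{proof}

Apart from the constant $A$, the test function below is that of \cite{Lu,LT}.

\begin{proof}[Proof of Theorem \ref{curv} for $k=n-1$]
We have $f_n\ge\cT/n\ge1/C$. By Lemma \ref{key} there is a constant $A\ge1$,
depending only on the data, such that
\begin{equation}\label{hyp}
Q(\xi)\ge\frac{f_1\xi_1^2}{\kappa_1+A}\quad\text{and}\quad\kappa_n\ge-\kappa_1
\qquad\text{wherever }\kappa_1\ge1 .
\end{equation}
The rest of the proof uses only \eqref{hyp} and $k\ge2$. Let $N,\beta\ge1$ and
let $X_0$ be a maximum point of
\[
\log(\kappa_1+A)-N\log\tau+\beta\Phi .
\]
It suffices to bound $\kappa_1(X_0)$. Assume $\kappa_1(X_0)\ge1$ and replace
$\kappa_1$ by $w$ as before. By \eqref{hyp}, the first two terms on the right
of \eqref{Lw} add up to at least $\sum_if_iw_i^2/(\kappa_1+A)$. Hence
\[
\cL\log(w+A)\ge-\cA-C\kappa_1-C\cT .
\]
By Lemma \ref{Ltau}, $-\cL\log\tau\ge-\cL\tau/\tau\ge\cA-C\cT$. So at $X_0$,
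\[
0\ge(N-1)\cA-C\kappa_1+(\beta h'-CN)\cT-C\beta ,
\]
with $C$ independent of $N$ and $\beta$. Take $N=1+n(C+1)$, and then $\beta$
with $\beta\min h'\ge CN$. Since $\cA\ge\kappa_1/n$, we obtain
$\kappa_1(X_0)\le C\beta$.
\end{proof}

\section{Curvature estimates for convex hypersurfaces}

\begin{lem}\label{convex}
Let $2\le k\le n$, and let $\kappa\in\Gamma_k$ satisfy $\kappa_1\ge1$ and
$\kappa_n\ge0$. Then $f_1\xi_1^2\le(\kappa_1+2n^2\kappa_k)\,Q(\xi)$ for all
$\xi\in\mathbb R^n$.
\end{lem}

\begin{proof}
Every monomial of $\sigma_k(\kappa|i)$ has a factor at most $\kappa_k$, so
\begin{equation}\label{fi}
\kappa_i\le\frac1{f_i}=\kappa_i+\frac{\sigma_k(\kappa|i)}{\sigma_{k-1}(\kappa|i)}
\le\kappa_i+n\kappa_k .
\end{equation}
Write $1/f_1=\kappa_1+q$, where $q$ is a function of $\kappa_2,\dots,\kappa_n$,
homogeneous of degree one. By Newton's inequality and $\kappa_n\ge0$, its
derivatives satisfy
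\[
q_i=\frac{\sigma_{k-1}(\kappa|1i)^2-\sigma_k(\kappa|1i)\sigma_{k-2}(\kappa|1i)}
{\sigma_{k-1}(\kappa|1)^2}\in[0,1].
\]
Also $\sum_{i>1}q_i\kappa_i=q\le n\kappa_k$. With \eqref{fi} this gives
$\sum_{i>1}q_i^2/f_i\le n^2\kappa_k$.

The matrix $(-f_{ij})$ is positive semidefinite and its first row is
$f_1^2(1,q_2,\dots,q_n)$. Therefore
$-\sum f_{ij}\xi_i\xi_j\ge f_1^2(\xi_1+\sum_{i>1}q_i\xi_i)^2$. Since
$f_1(\kappa_1-\kappa_i+2)\le3$, the Cauchy--Schwarz inequality yields
\[
f_1\xi_1^2\le Q(\xi)\Big[\frac1{f_1}
+\sum_{i>1}\frac{f_1(\kappa_1-\kappa_i+2)\,q_i^2}{2f_i}\Big]
\le Q(\xi)\Big[\kappa_1+n\kappa_k+\frac32n^2\kappa_k\Big].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{curv} for convex $\Sigma$]
If $k=1$, then $0\le\kappa_i\le\psi$. If $k\ge2$, then $\kappa_k^k\le\psi$, so
Lemma \ref{convex} gives \eqref{hyp} and the argument of Section 5 applies.
\end{proof}

\section{Existence and uniqueness}

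We use the degree of Y.~Y.~Li \cite{Li}. Let $0<\gamma<1$ and let
$\mathcal O\subset C^{4,\gamma}(M)$ be bounded and open. Let $G_s$,
$0\le s\le1$, be a smooth family of nonlinear second order operators, uniformly
elliptic on $\overline{\mathcal O}$ and without zeros on $\partial\mathcal O$.
Then $\deg(G_s,\mathcal O,0)$ is defined and independent of $s$. It vanishes if
$G_s$ has no zero in $\mathcal O$. It equals $\pm1$ if $G_s$ has exactly one
zero in $\mathcal O$ and the linearization there is invertible. The deformation
below is of the type used in \cite{CNS4,ABL,CLW}.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t_0\in(t_-,t_+)$ and $m>0$ with $m>kh''/h'$ on $[t_-,t_+]$. Put
\[
\psi^0=\tbinom nk\,e^{-m(t-t_0)}(h'/h)^k,\qquad
\psi^s=s\psi+(1-s)\psi^0,\qquad G_s[z]=\sigma_k(\kappa)-\psi^s(X,\nu).
\]
The function $\psi^0$ satisfies (a)--(c), and so does every $\psi^s$. By Lemma
\ref{C1}, the admissible zeros of $G_s$ satisfy $t_-<z<t_+$ and a uniform $C^1$
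bound.

If $k\ge2$, Theorem \ref{curv} and \eqref{graph} give a uniform $C^2$ bound,
and $\kappa$ stays in a compact subset of $\Gamma_k$. The equation
$f(\kappa)=\log\psi^s$ is then uniformly elliptic and concave in the second
derivatives. The Evans--Krylov theorem \cite[Theorem 17.14]{GT} bounds a
H\"older norm of $\nabla'^2z$. In the remaining case $n=2$, $k=1$, the equation
is quasilinear and uniformly elliptic, and \cite[Theorem 13.6]{GT} bounds a
H\"older norm of $\nabla'z$. In both cases the Schauder estimates give
$\|z\|_{C^{4,\gamma}}<K$, with $K$ independent of $s$.

Choose $\varepsilon>0$ smaller than every $\psi^s$ over $\bar M_-^+$, and let
\[
\mathcal O=\{z\text{ admissible}:\ t_-<z<t_+,\ \sigma_k(\kappa)>\varepsilon,\
\|z\|_{C^{4,\gamma}}<K\}.
\]
The operators $G_s$ are uniformly elliptic on $\overline{\mathcal O}$ and have
no zeros on $\partial\mathcal O$. For $s=0$, \eqref{height} gives
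$\max z\le t_0\le\min z$, so the only zero is $z\equiv t_0$. By \eqref{graph},
the linearization there is
\[
\zeta\longmapsto\psi^0(t_0)\Big(-\frac{k}{n\,h(t_0)h'(t_0)}\Delta'\zeta+m\zeta\Big),
\]
which is invertible. Hence $\deg(G_1,\mathcal O,0)=\pm1$, and \eqref{eq} has a
solution in $\mathcal O$. It is smooth by the Schauder theory.

Finally, suppose that $h''\ge0$ and that (c) is strict. Let $z$ and $\hat z$ be
admissible solutions. Both take values in $(t_-,t_+)$. Suppose that $v-\hat v$
has a positive maximum. At that point $z>\hat z$, $\nabla'v=\nabla'\hat v$,
$\nabla'^2v\le\nabla'^2\hat v$ and $h'(z)\ge h'(\hat z)$. The two normals are
parallel along the $t$-line, and \eqref{graph} gives
$h(z)\kappa_i\ge h(\hat z)\hat\kappa_i$ for all $i$. So $h^k\psi$ is at least
as large at height $z$ as at height $\hat z$, contrary to the strict form of
(c). Thus $z\le\hat z$, and by symmetry $z=\hat z$.
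\end{proof}

\begin{rem}
If $\psi$ is only $C^2$, there is still an admissible $C^2$ solution. For $s<1$
the function $\psi^s$ satisfies (a)--(c) strictly on $\bar M_-^+$, so it can be
approximated there in $C^2$ by smooth functions satisfying (a)--(c). The
H\"older bound for $\nabla'^2z$ involves $\psi$ only through $\inf\psi$ and
$\|\psi\|_{C^2}$, so we may pass to the limit. By \eqref{height}, the limit
takes values in $(t_-,t_+)$.
\end{rem}

\end{document}
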